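\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PL}{\mathbb{P}}
\newcommand{\wh}{\widehat}
\newcommand{\dm}{\mathsf{d}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\vgu}{\upsilon}
\newcommand{\mra}{{\mathring{a}}}
\newcommand{\mrb}{{\mathring{b}}}
\newcommand{\mrphi}{{\mathring{\phi}}}
\newcommand{\mrE}{\mathring{E}}
\newcommand{\sd}{\mathcal{S}}
\newcommand{\tz}{\mathcal{T}}
\newcommand{\lrs}[2]{(l_0(\Z))^{#1\times #2}}
\newcommand{\DG}{\operatorname{Diag}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\bpo}{\operatorname{bo}}

\begin{document}

\title[A Short Proof for Balanced Quasi-tight Multiframelets]
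{A Short Proof of the Existence of Balanced Quasi-tight Multiframelets
with Compact Framelet Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quasi-tight framelet is a wavelet frame that is dual to itself up to the
signs of its generators. Han and Lu proved that a compactly supported
refinable vector function with at least two entries and $m$ sum rules yields
a quasi-tight framelet with $m$ vanishing moments whose discrete transform is
compact and has balancing order $m$. Their proof goes through an almost
orthogonal normal form of matrix-valued filters. We give a short proof of the
full theorem without that normal form. Gaussian elimination corrects the
moments of the refinable function, and one explicit formula then gives the
high-pass filter. The formula contains a quotient by the matrix of the $m$-th
difference operator. Written in the eigenvectors of that matrix, the quotient
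is seen to be bounded, and so its entries are trigonometric polynomials.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Background on Framelets}
Framelets provide redundant multiscale expansions that are computed by filter
banks. In practice one wants many vanishing moments, finitely supported
filters, and a discrete transform that annihilates polynomial data at every
level. A theorem of Han and Lu \cite{hl21} shows that these demands are
compatible for vector functions, and the aim of this paper is a simpler proof
of it. We begin with the definitions.

Fix an integer $\dm\ge2$. For $\gamma=0,\ldots,\dm-1$ put
$\xi_\gamma:=\xi+2\pi\gamma/\dm$, and let $\delta(0):=1$ and
$\delta(\gamma):=0$ for $\gamma\ne0$. We write $X^*$ for the conjugate
transpose of $X$, and $e_1,e_2,\ldots$ for the coordinate column vectors. The
Fourier transform is $\wh f(\xi):=\int_\R f(x)e^{-ix\xi}dx$. A \emph{filter}
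$u\in\lrs{s}{r}$ is a finitely supported sequence of complex $s\times r$
matrices, and its symbol $\wh u(\xi):=\sum_{k\in\Z}u(k)e^{-ik\xi}$ is called a
\emph{trigonometric matrix}. A square trigonometric matrix is \emph{strongly
invertible} if its inverse is a trigonometric matrix too. For matrix functions
that are smooth near the origin,
\[
f\equiv_n g\qquad\text{means}\qquad f(\xi)-g(\xi)=O(|\xi|^n),\quad \xi\to0.
\]
This relation is preserved by sums, products, adjoints and rescaling of $\xi$.
Since $1-e^{-i\xi}$ has a simple zero at the origin, we have two familiar
facts.
\begin{enumerate}
\item[(F1)] If $f$ is smooth near $0$, then $f\equiv_n p$ for some
trigonometric polynomial $p$.
\item[(F2)] A trigonometric polynomial $p\equiv_n0$ is divisible by
$(1-e^{-i\xi})^n$.
\end{enumerate}

Let $\eta\in(L_2(\R))^r$ and $\psi\in(L_2(\R))^s$ be column vectors with
entries $\eta^\ell$ and $\psi^\ell$, and let $\eps\in\{\pm1\}^s$. Put
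$\psi^\ell_{j,k}:=\dm^{j/2}\psi^\ell(\dm^j\cdot-k)$. The system
$\{\eta;\psi\}_\eps$ is a \emph{quasi-tight $\dm$-framelet} if the functions
$\eta^\ell(\cdot-k)$ and $\psi^\ell_{j,k}$, with $j\ge0$ and $k\in\Z$, form a
frame for $L_2(\R)$ and every $f\in L_2(\R)$ has the unconditionally
convergent expansion
\[
f=\sum_{\ell=1}^r\sum_{k\in\Z}\langle f,\eta^\ell(\cdot-k)\rangle
\eta^\ell(\cdot-k)
+\sum_{j=0}^\infty\sum_{\ell=1}^s\sum_{k\in\Z}
\eps_\ell\langle f,\psi^\ell_{j,k}\rangle\psi^\ell_{j,k}.
\]
Set $J:=\DG(\eps_1,\ldots,\eps_s)$. Filters $a\in\lrs{r}{r}$ and
$b\in\lrs{s}{r}$ form a \emph{quasi-tight $\dm$-framelet filter bank}
$\{a;b\}_\eps$ if
\begin{equation}\label{bank}
\wh a(\xi)^*\wh a(\xi_\gamma)+\wh b(\xi)^*J\,\wh b(\xi_\gamma)
=\delta(\gamma)I_r,\qquad \xi\in\R,\quad\gamma=0,\ldots,\dm-1.
\end{equation}
The two notions are linked by the extension principles of
\cite{chs02,dhrs03,rs97}. We use the following standard form. It is the case
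of \cite[Theorem~6.4.1]{hanbook} with identity weight and dual high-pass
filter $Jb$, and it is the only result that we quote without proof.

\begin{theorem}\label{thm:ep}
Let $\{a;b\}_\eps$ satisfy \eqref{bank}. Let $\eta\in(L_2(\R))^r$ have compact
support and satisfy $\wh\eta(\dm\xi)=\wh a(\xi)\wh\eta(\xi)$, and define
$\psi$ by $\wh\psi(\dm\xi):=\wh b(\xi)\wh\eta(\xi)$. If
$\wh\eta(0)^*\wh\eta(0)=1$ and $\wh\psi(0)=0$, then $\{\eta;\psi\}_\eps$ is a
quasi-tight $\dm$-framelet.
\end{theorem}

Throughout, $m$ is a positive integer. A compactly supported $\psi$ has
\emph{$m$ vanishing moments} if $\wh\psi\equiv_m0$. A filter $a\in\lrs{r}{r}$
has \emph{$m$ sum rules} with \emph{matching filter} $\vgu\in\lrs{1}{r}$ if
$\wh\vgu(0)\ne0$ and
\begin{equation}\label{sr}
\wh\vgu(\dm\xi)\wh a(\xi_\gamma)\equiv_m\delta(\gamma)\wh\vgu(\xi),
\qquad\gamma=0,\ldots,\dm-1.
\end{equation}
The largest such $m$ is denoted by $\sr(a,\dm)$.

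The discrete transform acts on sequences $v$ of row vectors through the
operators
\[
[\tz_uv](n):=\sqrt\dm\sum_{k\in\Z}v(k)u(k-\dm n)^*,\qquad
[\sd_uv](n):=\sqrt\dm\sum_{k\in\Z}v(k)u(n-\dm k).
\]
At level $j$ it splits $v_{j-1}$ into $v_j:=\tz_av_{j-1}$ and
$w_j:=\tz_bv_{j-1}$. It is \emph{compact} if both this step and the recovery
of $v_{j-1}$ need only convolutions with finitely supported filters. A scalar
sequence $p$ enters the transform as
$[\mrE p](k):=[p(rk),\ldots,p(rk+r-1)]$. Let $\PL_{m-1}$ be the space of
polynomial sequences of degree less than $m$. The filter $b$ has \emph{$m$
balanced vanishing moments} if $\tz_b\mrE(\PL_{m-1})=\{0\}$. The
\emph{balancing order} $\bpo(\{a;b\},\dm)$ is the largest $m$ for which this
holds together with $\tz_a\mrE(\PL_{m-1})\subseteq\mrE(\PL_{m-1})$.

Balancing was first studied for multiwavelets; see \cite{lv01,sel98}. Han
\cite{han09} constructed balanced dual multiframelets with compact transforms,
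and Diao and Han \cite{dh20a,dh20b} developed scalar quasi-tight framelets.
Han and Lu joined these two lines of work in \cite{hl21} and treated several
variables in \cite{hl22}. Lu \cite{lu20,lu23} obtained the corresponding
results for multivariate dual framelets. The last four papers all rely on
normal forms of matrix-valued filters, a method that goes back to
\cite{han03,hm03}.

\subsection{Our Contributions}
We reprove \cite[Theorem~1.2]{hl21}, which reads as follows.

\begin{theorem}[Han and Lu]\label{thm:main}
Let $\dm\ge2$ and $r\ge2$. Let $\phi\in(L_2(\R))^r$ have compact support and
satisfy $\wh\phi(\dm\xi)=\wh a(\xi)\wh\phi(\xi)$, where $a\in\lrs{r}{r}$ has
$m$ sum rules with a matching filter $\vgu$, and $\wh\vgu(0)\wh\phi(0)=1$.
Then there are $\theta\in\lrs{r}{r}$ with $\wh\theta$ strongly invertible,
$b\in\lrs{s}{r}$ and $\eps\in\{\pm1\}^s$ such that the functions and filters
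given by
\begin{equation}\label{defs}
\begin{aligned}
\wh\mrphi(\xi)&:=\wh\theta(\xi)\wh\phi(\xi),&
\wh\psi(\dm\xi)&:=\wh b(\xi)\wh\phi(\xi),\\
\wh\mra(\xi)&:=\wh\theta(\dm\xi)\wh a(\xi)\wh\theta(\xi)^{-1},\qquad&
\wh\mrb(\xi)&:=\wh b(\xi)\wh\theta(\xi)^{-1}
\end{aligned}
\end{equation}
have the following properties.
\begin{enumerate}
\item[(1)] $\{\mrphi;\psi\}_\eps$ is a quasi-tight $\dm$-framelet with compact
support, and $\psi$ has $m$ vanishing moments.
\item[(2)] $\mra$ and $\mrb$ are finitely supported and form a quasi-tight
$\dm$-framelet filter bank $\{\mra;\mrb\}_\eps$.
\item[(3)] $\mrb$ has $m$ balanced vanishing moments.
\item[(4)] The discrete transform of $\{\mra;\mrb\}_\eps$ is compact, and
$\bpo(\{\mra;\mrb\},\dm)=m$.
\end{enumerate}
In addition,
\begin{equation}\label{ref}
\wh\mrphi(\dm\xi)=\wh\mra(\xi)\wh\mrphi(\xi),\qquad
\wh\psi(\dm\xi)=\wh\mrb(\xi)\wh\mrphi(\xi).
\end{equation}
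\end{theorem}

For $m=\sr(a,\dm)$ the order in this statement is the highest possible; see
Remark~\ref{rem:opt}. Our proof rests on two lemmas about matrices, in which
neither refinability nor the dilation appears. The first produces $\theta$.

\begin{lemma}\label{lem:elim}
Let $r\ge2$ and $n\ge1$. Let an $r\times1$ column $u$ and a $1\times r$ row
$v$ be smooth and satisfy $vu=1$ near the origin. Then some strongly
invertible trigonometric matrix $U$ satisfies $Uu\equiv_ne_1$ and
$e_1^\tp U\equiv_nv$.
\end{lemma}

The second produces $b$. For $N\ge2$ define a unit vector and two $N\times N$
matrices by
\begin{equation}\label{yCD}
y_N(\xi):=\frac1{\sqrt N}
\begin{bmatrix}1\\e^{-i\xi/N}\\\vdots\\e^{-i(N-1)\xi/N}\end{bmatrix},\qquad
C(\xi):=\begin{bmatrix}0&I_{N-1}\\e^{-i\xi}&0\end{bmatrix},\qquad
D:=(I_N-C)^m.
\end{equation}
For a scalar sequence cut into blocks of length $N$, the matrix $C$ represents
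the shift and $D$ represents the $m$-th difference. Since
$C(\xi)y_N(\xi)=e^{-i\xi/N}y_N(\xi)$, we have
\begin{equation}\label{eigen}
D(\xi)y_N(\xi)=(1-e^{-i\xi/N})^m\,y_N(\xi),\qquad\xi\in\R.
\end{equation}

\begin{lemma}\label{lem:div}
Let $M=M^*$ be an $N\times N$ trigonometric matrix with $My_N\equiv_m0$ and
$y_N^*My_N\equiv_{2m}0$. Then $M=D^*HD$ for a trigonometric matrix $H=H^*$.
\end{lemma}

The following comments compare our proof with the earlier ones. Statement
numbers in \cite{hl21,hl22} refer to the arXiv versions.
\begin{enumerate}
\item[(1)] The proof in \cite{hl21} changes basis twice. After $\theta$ is
chosen, a second strongly invertible matrix puts the mask into block form, and
this matrix is made almost orthogonal by an approximate Gram--Schmidt process
\cite[Theorem~1.4]{hl21}. The zeros of $\dm$ weighted matrices are then
tracked block by block \cite[Theorem~4.1]{hl21}. The multivariate proof is
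built on the same kind of normal form \cite[Theorem~1.2]{hl22}.
Lemma~\ref{lem:div} replaces the second change of basis, the
orthogonalization, the weight and the block estimates. Its direct proof is the
main new step.

\item[(2)] The conclusion of Lemma~\ref{lem:elim} is known; see
\cite{han09,han10}, \cite[Theorem~1.3]{hl21} and \cite[Theorem~3.3]{hl22}. In
\cite{hl21} it is reached through a B\'ezout identity and repeated use of two
auxiliary lemmas. Here $U$ is a product of three triangular matrices. The
device is the classical elimination over a local ring, and the factors are
lifting steps in the sense of \cite{ds98}.

\item[(3)] Several ideas are borrowed. The target moments \eqref{moments} and
the splitting of a Hermitian matrix into a difference of two squares come from
\cite[Section~4]{hl21}. The argument for $\wh\vgu\wh\phi\equiv_m1$ is that of
\cite[Lemma~2.2]{hl21}; see also \cite{han03}. Reading a multifilter bank as a
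scalar bank with more channels is an idea of \cite{sel98}. Difference matrices
like $D$ occur in \cite{lv01} and \cite[Section~5]{hl21}, and their
diagonalization is standard. In \cite[Theorem~5.2]{hl21} divisibility by such
a matrix is a hypothesis on $\theta$, and it is their main theorem that shows
it can be met. We prove divisibility first and deduce the main theorem.
\end{enumerate}

\subsection{Paper Structure}
Section~\ref{sec:matrix} proves Lemmas~\ref{lem:elim} and~\ref{lem:div}.
Section~\ref{sec:transform} collects what we need about the discrete
transform. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and
Section~\ref{sec:example} works out a small example.

\section{Elimination and Division for Trigonometric Matrices}
\label{sec:matrix}

The next proof is the only place where the hypothesis $r\ge2$ is needed.

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:elim}}]
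Since $u(0)\ne0$, we may permute the coordinates so that $u_2(0)\ne0$; the
permutation matrix is absorbed into $U$. Near the origin define
\begin{gather*}
G_1:=I_r+\frac{1-u_1}{u_2}\,e_1e_2^\tp,\qquad
G_2:=I_r+(e_1-G_1u)e_1^\tp,\\
w:=v(G_2G_1)^{-1},\qquad G_3:=I_r+e_1(w-e_1^\tp).
\end{gather*}
The first entry of $G_1u$ is $1$. Hence $G_2$, like $G_1$, is triangular with
unit diagonal, and $G_2G_1u=e_1$. It follows that $we_1=vu=1$. So $G_3$ is
also triangular with unit diagonal, $G_3e_1=e_1$ and $e_1^\tp G_3=w$. The
product $G:=G_3G_2G_1$ therefore satisfies $Gu=e_1$ and $e_1^\tp G=v$.

By (F1), replace each nonzero off-diagonal entry of $G_1,G_2,G_3$ by a
trigonometric polynomial that is $\equiv_n$ to it. The new factors are still
triangular with unit diagonal. Their product $U$ has determinant $1$, so it is
strongly invertible, and $U\equiv_nG$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:div}}]
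Put $z:=e^{-i\xi}$. Since $C^N=zI_N$, for $\xi\notin2\pi\Z$ we have
\[
D^{-1}=(1-z)^{-m}(I_N+C+\cdots+C^{N-1})^m.
\]
Define the Hermitian matrix $H:=(D^{-1})^*MD^{-1}$. As
$1-\bar z=-\bar z(1-z)$, the product $(1-z)^{2m}H$ is a trigonometric matrix.
By (F2), it suffices to show that $H$ is bounded as $\xi\to0$.

The vectors $Y_j:=y_N(\xi+2\pi j)$, $j=0,\ldots,N-1$, form an orthonormal
basis. By \eqref{eigen} and the periodicity of $D$, they satisfy
$DY_j=\mu_jY_j$ with $\mu_j:=(1-e^{-i(\xi+2\pi j)/N})^m$. Thus
\[
Y_j^*HY_k=\frac{Y_j^*MY_k}{\overline{\mu_j}\,\mu_k},\qquad j,k=0,\ldots,N-1.
\]
As $\xi\to0$ we have $1/\mu_0=O(|\xi|^{-m})$, while $1/\mu_j$ is bounded for
$j\ne0$. By the hypotheses on $M$, the numerator is $O(|\xi|^{2m})$ if
$j=k=0$, is $O(|\xi|^m)$ if exactly one of $j,k$ is $0$, and is bounded
otherwise. So all these quotients are bounded, and hence so is $H$.
\end{proof}

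\section{Compactness and Balancing of the Multiframelet Transform}
\label{sec:transform}

The following lemma is standard; compare \cite[Theorem~4.4]{han09} and
\cite[Section~3]{hl21}. We include a proof for completeness. From now on
$y:=y_r$.

\begin{lemma}\label{lem:transform}
The discrete transform of a quasi-tight $\dm$-framelet filter bank
$\{a;b\}_\eps$ is compact. If moreover $\wh a(\xi)y(\xi)\equiv_my(\dm\xi)$ and
$\wh b\,y$ has a zero of order exactly $m$ at the origin, then $b$ has $m$
balanced vanishing moments and $\bpo(\{a;b\},\dm)=m$.
\end{lemma}

\begin{proof}
For finitely supported $v$, the symbol of $\sd_a\tz_av+\sd_{Jb}\tz_bv$ is
\[
\sum_{\gamma=0}^{\dm-1}\wh v(\xi_\gamma)
\big[\wh a(\xi_\gamma)^*\wh a(\xi)+\wh b(\xi_\gamma)^*J\,\wh b(\xi)\big]
=\wh v(\xi),
\]
by the adjoint of \eqref{bank}. Each output value depends on only finitely
many input values, so $\sd_a\tz_av+\sd_{Jb}\tz_bv=v$ for every sequence $v$.
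This proves compactness.

Let $p_\xi(k):=e^{ik\xi/r}$. Then $[\mrE p_\xi](k)=\sqrt r\,e^{ik\xi}y(\xi)^*$,
and so for any filter $u$ with $r$ columns,
\begin{equation}\label{exp}
[\tz_u\mrE p_\xi](n)=\sqrt{\dm r}\,e^{i\dm n\xi}\big(\wh u(\xi)y(\xi)\big)^*.
\end{equation}
Differentiating $j$ times at $\xi=0$ turns $p_\xi$ into the monomial
$k\mapsto(ik/r)^j$. Taking $u=b$, we see that $\tz_b\mrE$ annihilates the
monomials of degree less than $m$, but not the monomial of degree $m$. For
$u=a$, the right side of \eqref{exp} is
$\equiv_m\sqrt\dm\,[\mrE p_{\dm\xi}](n)$. Hence
$\tz_a\mrE p=\sqrt\dm\,\mrE(p(\dm\,\cdot))\in\mrE(\PL_{m-1})$ for all
$p\in\PL_{m-1}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $N:=\dm r$ and $Y:=y_N$, and let $D$ be the $N\times N$ matrix in
\eqref{yCD}. The $N\times r$ trigonometric matrix
\[
F(\xi):=\dm^{-1/2}\,[\,I_r,\ e^{-i\xi}I_r,\ \ldots,\ e^{-i(\dm-1)\xi}I_r\,]^\tp
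\]
satisfies, directly from the definitions,
\begin{equation}\label{F}
F(\xi)^*F(\xi_\gamma)=\delta(\gamma)I_r,\qquad F(\xi)y(\xi)=Y(\dm\xi).
\end{equation}
By the first identity, the square matrix $[F(\xi_0),\ldots,F(\xi_{\dm-1})]$ is
unitary.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
\emph{Step 1: the filter $\theta$.}
The function $g:=\wh\vgu\wh\phi$ is smooth, because $\phi$ has compact
support. The refinement equation and \eqref{sr} give
$g(\dm\xi)\equiv_mg(\xi)$, that is, $(\dm^j-1)g^{(j)}(0)=0$ for $j<m$. Since
$g(0)=1$, we get $g\equiv_m1$.

Apply Lemma~\ref{lem:elim} with $n=2m$ to $(u,v)=(\wh\phi,\wh\vgu/g)$ and to
$(u,v)=(y,y^*)$, and call the resulting matrices $U$ and $V$. Then
$\wh\theta:=V^{-1}U$ is strongly invertible, and
\begin{equation}\label{moments}
\wh\theta\wh\phi\equiv_{2m}V^{-1}e_1\equiv_{2m}y,\qquad
y^*\wh\theta\equiv_{2m}e_1^\tp U\equiv_m\wh\vgu.
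\end{equation}
Define $\mrphi$ and the finitely supported filter $\mra$ by \eqref{defs}. The
first identity in \eqref{ref} is immediate. Inserting \eqref{moments} into
that identity and into \eqref{sr} gives
\begin{equation}\label{mask}
\wh\mra(\xi)y(\xi)\equiv_{2m}y(\dm\xi),\qquad
y(\dm\xi)^*\wh\mra(\xi_\gamma)
\equiv_m\wh\vgu(\dm\xi)\wh a(\xi_\gamma)\wh\theta(\xi_\gamma)^{-1}
\equiv_m\delta(\gamma)y(\xi)^*.
\end{equation}

\smallskip
\emph{Step 2: the filter $b$.}
Grouping the coefficients of $\mra$ by their index modulo $\dm$, we write
$\wh\mra(\xi)=A(\dm\xi)F(\xi)$ with an $r\times N$ trigonometric matrix $A$.
By \eqref{F}, the relations \eqref{mask} say that
\[
[AY-y](\dm\xi)\equiv_{2m}0,\qquad
[y^*A-Y^*](\dm\xi)\,F(\xi_\gamma)\equiv_m0\quad\text{for all }\gamma.
\]
Since $[F(\xi_0),\ldots,F(\xi_{\dm-1})]$ is unitary, we conclude that
$AY\equiv_{2m}y$ and $A^*y\equiv_mY$. As $y$ and $Y$ are unit vectors, the
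matrix $M:=I_N-A^*A$ satisfies
\[
MY\equiv_mY-A^*y\equiv_m0,\qquad Y^*MY=1-\|AY\|^2\equiv_{2m}0.
\]
Lemma~\ref{lem:div} now gives a trigonometric matrix $H=H^*$ with
$A^*A+D^*HD=I_N$. Take $s:=2N$, choose $\eps$ so that $J=\DG(I_N,-I_N)$, and
set
\begin{equation}\label{b}
\wh\mrb(\xi):=\frac12
\begin{bmatrix}I_N+H(\dm\xi)\\ I_N-H(\dm\xi)\end{bmatrix}D(\dm\xi)F(\xi),
\qquad \wh b:=\wh\mrb\,\wh\theta.
\end{equation}
With $\psi$ as in \eqref{defs}, the second identity in \eqref{ref} holds. All
the filters are finitely supported, so $\mrphi$ and $\psi$ are compactly
supported and square integrable.

\smallskip
\emph{Step 3: verification.}
Because $(I_N+H)^2-(I_N-H)^2=4H$, we have
\[
\wh\mra(\xi)^*\wh\mra(\xi_\gamma)+\wh\mrb(\xi)^*J\,\wh\mrb(\xi_\gamma)
=F(\xi)^*\,[A^*A+D^*HD](\dm\xi)\,F(\xi_\gamma)=\delta(\gamma)I_r.
\]
This is item (2). Next, \eqref{eigen} and \eqref{F} give
\[
\wh\mrb(\xi)y(\xi)=(1-e^{-i\xi/r})^mq(\xi),\qquad
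q(\xi):=\frac12
\begin{bmatrix}I_N+H(\dm\xi)\\ I_N-H(\dm\xi)\end{bmatrix}Y(\dm\xi).
\]
The two halves of $q(0)$ add up to $Y(0)\ne0$. So $\wh\mrb\,y$ has a zero of
order exactly $m$ at the origin. Items (3) and (4) now follow from
\eqref{mask} and Lemma~\ref{lem:transform}.

Finally, $\wh\mrphi\equiv_{2m}y$ by \eqref{moments}. Hence
$\|\wh\mrphi(0)\|=1$ and
$\wh\psi(\dm\xi)\equiv_{2m}\wh\mrb(\xi)y(\xi)\equiv_m0$. Thus $\psi$ has $m$
vanishing moments, and Theorem~\ref{thm:ep} gives item (1).
\end{proof}

\begin{remark}\label{rem:opt}
We recall the well-known reason why the conclusion of Theorem~\ref{thm:main}
fails for every order $n>\sr(a,\dm)$. Suppose that $\wh\theta$ is strongly
invertible, that item (2) holds, and that $\psi$ has $n$ vanishing moments.
Multiply \eqref{bank} for $\{\mra;\mrb\}_\eps$ by $\wh\mrphi(\xi)^*$ on the
left and by $\wh\theta(\xi_\gamma)$ on the right. For the row
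$h(\xi):=\wh\mrphi(\xi)^*\wh\theta(\xi)$ this gives
$h(\dm\xi)\wh a(\xi_\gamma)\equiv_n\delta(\gamma)h(\xi)$, and $h(0)\ne0$. By
(F1), the filter $a$ has $n$ sum rules.
\end{remark}

\section{A Spline Example}\label{sec:example}

We illustrate the division in a case that can be checked by hand. Let
$\dm=r=2$, $\varphi(x):=\max(1-|x|,0)$ and
$\phi:=\sqrt2\,[\varphi(2\,\cdot),\varphi(2\cdot-1)]^\tp$. Up to
normalization, this vector is treated with $m=2$ in \cite[Section~6]{hl21}. To
keep the matrices small we take $m=1$, with $\wh\vgu=2^{-1/2}[1,1]$. Since
$\wh\phi(\xi)=\wh\varphi(\xi/2)y(\xi)\equiv_2y(\xi)$ and $y^*\equiv_1\wh\vgu$,
the moments are already correct and we may take $\wh\theta=I_2$. With
$z=e^{-i\xi}$ we have
\[
\wh a=\frac14\begin{bmatrix}2&1+\bar z\\2z&1+z\end{bmatrix},\qquad
A=\frac{\sqrt2}4\begin{bmatrix}2&1&0&\bar z\\0&1&2&1\end{bmatrix}.
\]
The factorization $I_4-A^*A=D^*HD$ holds with
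\[
D=\begin{bmatrix}1&-1&0&0\\0&1&-1&0\\0&0&1&-1\\-z&0&0&1\end{bmatrix},\qquad
H=\frac18\begin{bmatrix}3&0&0&\bar z\\0&3&1&0\\0&1&3&0\\z&0&0&3\end{bmatrix},
\]
and \eqref{b} gives the high-pass filter.

\end{document}
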